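\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PG}{PG}

\begin{document}

\title[Skew Lines and Products of Hyperplanes]{The Elementary Divisors of the Skew Lines Matrix via Products of Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 05B20; Secondary 05E30, 11A63, 51E20}

\begin{abstract}
A short, self-contained proof is given of the Brouwer--Ducey--Sin formula for the elementary divisors of the incidence matrix of skew lines in $\operatorname{PG}(3,q)$. It uses only linear algebra, the characters of a cyclic group, and base $p$ digits.
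\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^t$ be a power of a prime $p$. Let $A$ be the matrix with one row and one column for each line of $\PG(3,q)$, in which an entry is $1$ if the two lines are skew and $0$ otherwise. Brouwer, Ducey and Sin~\cite{BDS} found the Smith normal form of $A$ over the integers. The purpose of this paper is to give a simpler proof of their result.

We shall also need notation for higher dimensions. If $V$ is a vector space of dimension $n+1$ over $\Fq$, write $\LL_r$ for its set of subspaces of dimension $r$. Write $A_{r,r'}$ for the $\LL_r\times\LL_{r'}$ zero-one matrix that records which pairs of subspaces meet in $\{0\}$. Thus $A=A_{2,2}$ with $n=3$.

The $p$-ranks of the $A_{r,r'}$ come from~\cite{sin2004}, and the Smith normal form of $A$ for $q=p$ was obtained in~\cite{DS2010}; see~\cite{survey} for a survey. For general $q$, the proof in~\cite{BDS} passes through a theorem on the products $A_{r,1}A_{1,r'}$, which rests on two substantial results. The first is the description by Bardoe and Sin~\cite{BS} of all submodules of the $p$-modular permutation module of $\GL(n+1,q)$ on points. The second is the theorem of Chandler, Sin and Xiang~\cite{CSX} on points versus subspaces, whose proof combines~\cite{BS} with Wan's estimate for character sums~\cite{wan}, Jacobi sums, and Stickelberger's theorem. The later work~\cite{DS2017} on lines in higher dimensions depends on the same results, and we know of no earlier proof that avoids them.

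None of these results is assumed here. Our starting point is that the characteristic function of an intersection of hyperplanes is the product of their characteristic functions. Over a $p$-adic ring, the module spanned by the hyperplanes has a basis consisting of multiples of the characters of a Singer cycle, and such basis elements are easy to multiply. The elementary divisors are then given by a minimum over the factorizations of a character, which we evaluate by carrying digits. This argument works in every dimension, so we recover the theorem on $A_{r,1}A_{1,r'}$ as well. To pass to $A$ we use a decomposition into $2\times2$ blocks in place of the filtrations of~\cite{BDS}.

Several ingredients are borrowed, although we prove what we use. From~\cite{BDS} we keep the splitting off of the all-one vector, the comparison of $A$ with $A_{2,1}A_{1,2}$, and the use of Singer characters as a basis adapted to both factors. Diagonalization by characters goes back to~\cite{MM}, and the tuples $\vec s$ below to Hamada~\cite{hamada}. Modulo $p$, writing a subspace as a product of hyperplanes is a familiar device in coding theory~\cite[Chapter~5]{AK}. Lemma~\ref{lem:split} is essentially due to Sheats~\cite[Sections~3--4]{sheats}, who needed it for the Goss zeta function and who also treats digits as multisets. Lemma~\ref{lem:hyp} is a case of Stickelberger's theorem, which was applied to hyperplanes in~\cite{EHKX} and by Liebler (see~\cite{survey}). We prove it by the multinomial expansion used in~\cite{wan} and~\cite[Section~4]{CSX}.

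\section{The Main Results}

For a matrix $M$, let $e_i(M)$ be the number of its $p$-adic elementary divisors that equal $p^i$, and abbreviate $e_i(A)$ to $e_i$. The two statements below are Theorems~2.1 and~2.2 of~\cite{BDS}.

\begin{theorem}
\label{thm:A}
Every invariant factor of $A$ over $\Z$ is a power of $p$. Moreover:
\begin{enumerate}
\item $e_i=e_{3t-i}$ whenever $0\le i<t$;
\item $e_i=0$ unless $0\le i\le t$, or $2t\le i\le 3t$, or $i=4t$;
\item $e_0+\dots+e_t=q^4+q^2$;
\item $e_{2t}+\dots+e_{3t}=q^3+q^2+q$;
\item $e_{4t}=1$.
\end{enumerate}
\end{theorem}

Put $[n]=\{1,\dots,n\}$. The subscripts of a tuple $\vec s=(s_0,\dots,s_{t-1})$ always lie in $\Z/t\Z$. Define integers $d_k$ for $k\in\Z$, and $d(\vec s)$ for $\vec s\in[n]^t$, by
\begin{equation}
\label{eq:d}
\sum_k d_kx^k=(1+x+\dots+x^{p-1})^{n+1},\qquad
d(\vec s)=\prod_{i=0}^{t-1}d_{ps_{i+1}-s_i}.
\end{equation}

\begin{theorem}
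\label{thm:B}
Take $n=3$, and let $\HH(i)$ be the set of tuples in $[3]^t$ having exactly $i$ entries equal to $2$. Then
\[
e_{2t+i}=\sum_{\vec s\in\HH(i)}d(\vec s)\qquad(0\le i\le t).
\]
\end{theorem}

Together the theorems determine every $e_i$. For instance, let $q=4$, so that $d_k=\binom4k$. Here $d(1,1)=d(3,3)=16$, $d(1,3)=d(3,1)=0$ and $d(2,2)=36$, while each of the four tuples in $\HH(1)$ contributes $4$. Theorem~\ref{thm:B} gives $e_4=32$, $e_5=16$ and $e_6=36$, and Theorem~\ref{thm:A} supplies the rest of Table~\ref{table:4}.

\begin{table}[ht]
\caption{Elementary divisors of $A$ for $q=4$.}
\label{table:4}
\begin{tabular}{lrrrrrrr}
\hline
\rule{0pt}{2.5ex}Divisor & $1$ & $2$ & $2^2$ & $2^4$ & $2^5$ & $2^6$ & $2^8$\\
Multiplicity & $36$ & $16$ & $220$ & $32$ & $16$ & $36$ & $1$\\
\hline
\end{tabular}
\end{table}

\section{Block Forms and Character Bases}

We need two facts from linear algebra. Throughout, $R$ is the ring $\Zp$ of $p$-adic integers or a finite unramified extension of it, and $\nu$ is its valuation, with $\nu(p)=1$. Passing from $\Zp$ to $R$ does not change the numbers $e_i(M)$. Matrices of endomorphisms act on column vectors.

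\begin{lemma}
\label{lem:block}
Let $C$ be an endomorphism of rank $f$ of a free $R$-module $Y$ of rank $f+g$, where $f\le g$. Suppose that $C^2=\mu C$ for some $\mu\in R$. Then in a suitable basis $C$ is the direct sum of $g-f$ blocks $(0)$ and $f$ blocks of the form
$\left(\begin{smallmatrix}0&z\\0&\mu\end{smallmatrix}\right)$, where $z\in R$ depends on the block.
\end{lemma}

\begin{proof}
The kernel of $C$ is a direct summand of rank $g$, and it contains $(C-\mu I)Y$. With respect to the kernel and a complement, $C$ therefore has matrix
\[
\begin{pmatrix}0&Z\\0&\mu I_f\end{pmatrix}.
\]
Choose bases of the two summands that put the $g\times f$ matrix $Z$ in Smith normal form. The diagonal blocks are scalar, so they do not change. Now reorder the basis.
\end{proof}

Next let $S$ be a finite abelian group of order prime to $p$, and assume that $R$ contains a root of unity of order $\abs S$. By the orthogonality relations, the characters of $S$ form a basis of the module $R^S$ of functions $S\to R$:
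\[
h=\sum_\chi\hat h(\chi)\chi,\qquad
\hat h(\chi)=\frac1{\abs S}\sum_{x\in S}h(x)\chi(x)^{-1}.
\]
Call a matrix $F$ over $R$ \emph{invariant} if its columns are indexed by $S$ and its set of rows, viewed in $R^S$, is closed under translation by $S$. For such a matrix put
\[
w_F(\chi)=\min\{\nu(\hat h(\chi)) : h\text{ is a row of }F\}.
\]

\begin{lemma}
\label{lem:char}
Let $F$ and $G$ be invariant matrices.
\begin{enumerate}
\item The rows of $F$ span the module $\bigoplus_\chi Rp^{w_F(\chi)}\chi$, where $p^\infty=0$.
\item If $w_F$ and $w_G$ take finite values, then the nonzero elementary divisors of $FG^\top$ are the powers $p^{w_F(\chi)+w_G(\chi^{-1})}$, one for each character $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rows lie in the stated module by definition. Conversely, the identity
\[
\hat h(\chi)\chi(x)=\frac1{\abs S}\sum_{y\in S}\chi(y)^{-1}h(xy)
\]
shows that $\hat h(\chi)\chi$ is a combination of translates of $h$. This proves (1).

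Let $E=(\chi(x))_{\chi,x}$ be the character table, and let $D_F$ be the diagonal matrix with entries $p^{w_F(\chi)}$. By (1), the rows of $D_FE$ are a basis of the row module of $F$. Hence invertible row operations turn $F$ into $D_FE$ followed by zero rows, and similarly for $G$. Apart from zero rows and columns, $FG^\top$ is thus equivalent to $D_FEE^\top D_G$. Since $EE^\top$ is the unit $\abs S$ times the permutation matrix of $\chi\mapsto\chi^{-1}$, we get (2).
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

Here $n=3$ and $R=\Zp$. Let $B=A_{1,2}$, and write $J$ for any all-one matrix. Counting the points off two given lines, and the lines missing two given points, we find
\begin{equation}
\label{eq:BB}
B^\top B=qI-A+(q^3+q^2-q)J,\qquad BB^\top=(q^2+q)I+\kappa J,
\end{equation}
where $\kappa\ge0$ is the number of lines missing two distinct points.

Put $f=q^3+q^2+q$ and $g=q^4+q^2$, and note that $f\le g$. The number of lines is $1+f+g$, which is prime to $p$. So $\Zp^{\LL_2}=\Zp\one\oplus Y$, where $\one$ is the all-one vector and $Y$ consists of the vectors with coordinate sum zero. The symmetric matrices $A$ and $B^\top B$ preserve both summands, because
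\begin{equation}
\label{eq:one}
A\one=q^4\one,\qquad B^\top B\one=q^4(q+1)(q^2+q+1)\one.
\end{equation}

Let $C$ be the restriction of $B^\top B$ to $Y$. By~\eqref{eq:BB}, $A$ acts on $Y$ as $qI-C$. As $B$ has constant column sums, $JB$ vanishes on $Y$, and the second equation in~\eqref{eq:BB} gives $C^2=(q^2+q)C$. That equation also shows that $BB^\top$ is positive definite. Hence $B^\top B$ has rank $\abs{\LL_1}=f+1$, and $C$ has rank $f$.

Apply Lemma~\ref{lem:block}. On each of the $g-f$ blocks of size one, $C$ is $(0)$ and $A$ is $(q)$. On each of the $f$ blocks of size two, $C$ and $A$ are respectively
\[
\begin{pmatrix}0&z\\0&q^2+q\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}q&-z\\0&-q^2\end{pmatrix}.
\]
In particular $\abs{\det A}$ is a power of $p$, and so is every invariant factor of $A$ over $\Z$.

In both of these $2\times2$ matrices the greatest common divisor of the entries is $p^i$, where $i=\min\{\nu(z),t\}$. The first is singular, so its only nonzero elementary divisor is $p^i$. The second has determinant $-q^3$, so its elementary divisors are $p^i$ and $p^{3t-i}$. Let $b_i$ count the blocks of size two with a given value of $i$, so that $b_0+\dots+b_t=f$. The elementary divisors of $A$ then consist of one copy of $q^4$, of $g-f$ copies of $q$, and of $b_i$ pairs $p^i,p^{3t-i}$ for each $0\le i\le t$. All five parts of Theorem~\ref{thm:A} can be read off from this list. \qed

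\medskip

The same blocks, together with~\eqref{eq:one}, show that $e_i(B^\top B)=b_i$ for $0\le i\le t$. Consequently
\begin{equation}
\label{eq:link}
e_{2t+i}(A)=e_{t-i}(A_{2,1}A_{1,2})\qquad(0\le i\le t).
\end{equation}
It remains to compute the right side, and it costs little more to do so in all dimensions.

\section{The General Result}

From now on $n\ge1$ is arbitrary and $1\le r,r'\le n$. Write $x^+=\max\{x,0\}$, and for $\vec s\in[n]^t$ put
\[
\gamma(\vec s)=\sum_{i=0}^{t-1}\bigl(s_i-(n+1-r)\bigr)^++\sum_{i=0}^{t-1}(r'-s_i)^+.
\]

\begin{theorem}
\label{thm:C}
The nonzero $p$-adic elementary divisors of $A_{r,1}A_{1,r'}$ consist of one copy of $p^{t(r+r')}$ and, for each $\vec s\in[n]^t$, of $d(\vec s)$ copies of $p^{\gamma(\vec s)}$.
\end{theorem}

This is \cite[Theorem~5.1]{BDS}. To compare the statements, note that $\gamma(\vec s)\le t(r+r'-2)$, and that $d(\vec s)=0$ unless $0\le ps_{i+1}-s_i\le(p-1)(n+1)$ for all $i$.

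Let $m=(n+1)t$ and $R=\Zp[\xi]$, where $\xi$ is a root of unity of order $p^m-1$. Identify $V$ with the field $R/pR$ of order $q^{n+1}$. The points then form the cyclic group $S=V^\times/\Fq^\times$, whose order is prime to $p$. Let $\omega\colon V^\times\to R^\times$ be the Teichm\"uller character, which sends $x$ to the power of $\xi$ that reduces to $x$. The characters of $S$ are the powers $\omega^k$ with $k$ divisible by $q-1$.

We begin with the digits of these exponents. Let $X$ be a finite multiset of residues modulo $m$, and put $k(X)=\sum_{j\in X}p^j$, which is defined modulo $p^m-1$. If $q-1$ divides $k(X)$, we call $X$ an \emph{expansion} of the character $\omega^{k(X)}$ of $S$.

For any $X$, let $\lambda_i(X)$ count the members of $X$ congruent to $i$ modulo $t$. The \emph{type} $\vec s(X)$ is the unique rational solution of
\begin{equation}
\label{eq:type}
ps_{i+1}-s_i=\lambda_i(X)\qquad(i\in\Z/t\Z),
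\end{equation}
namely $s_i=\frac1{q-1}\sum_{j=0}^{t-1}p^j\lambda_{i+j}(X)$. The last sum is congruent to $p^{-i}k(X)$ modulo $q-1$, so $X$ is an expansion exactly when its type is integral. The type of a disjoint union is the sum of the types, and all entries of $\vec s(X)$ are positive if $X$ is nonempty. Summing~\eqref{eq:type} gives
\begin{equation}
\label{eq:size}
\abs X=(p-1)\sum_i s_i(X).
\end{equation}

For a character $\chi=\omega^k$ of $S$ with $0\le k<p^m-1$, let $X_\chi$ be the expansion in which the multiplicity of $j$ is the digit of $p^j$ in the base $p$ representation of $k$. Define the type of $\chi$ to be $\vec s(\chi)=\vec s(X_\chi)$. The trivial character has type zero.

\begin{lemma}
\label{lem:type}
\leavevmode
\begin{enumerate}
\item If $X$ is an expansion of $\chi$, then $s_i(\chi)\le s_i(X)$ for all $i$. In particular $s_i(\chi\theta)\le s_i(\chi)+s_i(\theta)$.
\item If $\chi\ne1$, then $s_i(\chi^{-1})=n+1-s_i(\chi)$ and $\vec s(\chi)\in[n]^t$.
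\item Each $\vec s\in[n]^t$ is the type of exactly $d(\vec s)$ characters.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{carry into $j$} replaces $p$ copies of $j-1$ in $X$ by one copy of $j$. It preserves $k(X)$. By~\eqref{eq:type}, it lowers $s_i(X)$ by one for $i\equiv j\pmod t$ and leaves the other entries alone. Carries shrink $X$, so after finitely many of them all multiplicities are below $p$. If $\chi\ne1$, the result must be $X_\chi$. This proves the first claim of (1), which is obvious for $\chi=1$. For the second, take $X=X_\chi\sqcup X_\theta$.

If $\chi\ne1$, then $X_\chi\sqcup X_{\chi^{-1}}$ contains each residue $p-1$ times, so its type is $(n+1,\dots,n+1)$. Both parts are nonempty, and (2) follows.

Each class modulo $t$ contains $n+1$ of the $m$ digit positions. By~\eqref{eq:d} and~\eqref{eq:type}, $d(\vec s)$ therefore counts the multisets of type $\vec s$ with all multiplicities below $p$. These are expansions, since $\vec s$ is integral. The digit strings of $0$ and $p^m-1$ are not among them, as their types lie outside $[n]^t$. So they are precisely the $X_\chi$ of type $\vec s$.
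\end{proof}

\begin{lemma}
\label{lem:split}
Let $c\ge1$ be an integer. An expansion $X$ with $s_i(X)\ge c$ for all $i$ is a disjoint union of $c$ nonempty expansions.
\end{lemma}

\begin{proof}
Treat the members of $X$ as distinct objects, and let $X^{(i)}$ consist of those congruent to $i$ modulo $t$. For $i\in\Z/t\Z$ take new, pairwise disjoint sets $T_i$ of size $s_i(X)$, and mark distinct elements $\tau_{i,1},\dots,\tau_{i,c}$ in each $T_i$. By~\eqref{eq:type} there are maps
\[
\varphi\colon X^{(i)}\sqcup T_i\longrightarrow T_{i+1}
\]
all of whose fibers have size $p$. We may require $\varphi(\tau_{i,a})=\tau_{i+1,a}$, since this prescribes at most one element of each fiber. Taken together, these maps send $X\sqcup\bigsqcup_iT_i$ into itself, and the marked elements form $c$ disjoint cycles, one for each $a$.

Give an element color $a<c$ if its iterates under $\varphi$ reach the $a$th cycle, and give all remaining elements color $c$. Then $\varphi$ preserves colors. Fix a color $a$. Let $X_a$ be the part of $X$ of that color, and let $u_i\ge1$ be the number of elements of $T_i$ of that color. Counting preimages gives $\lambda_i(X_a)+u_i=pu_{i+1}$. So $X_a$ has the positive integral type $(u_0,\dots,u_{t-1})$, and is a nonempty expansion.
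\end{proof}

We turn to the geometry. For a subspace $U$, let $h_U\in R^S$ be the characteristic function of its set of points. For $1\le c\le n$, the $h_U$ with $U$ of codimension $c$ are the rows of an invariant matrix. Let $w_c(\chi)$ be the corresponding minimum of $\nu(\hat h_U(\chi))$. We find $w_1$ first, and then $w_c$.

\begin{lemma}
\label{lem:hyp}
For every character $\chi$ of $S$, we have $w_1(\chi)=\sum_i(s_i(\chi)-1)^+$.
\end{lemma}

\begin{proof}
Let $H\subset S$ be the set of points in the kernel of the trace $V\to\Fq$, and let $h$ be its characteristic function. The translates $zH$, $z\in S$, run once through the hyperplanes, so $w_1(\chi)=\nu(\hat h(\chi))$. Since $\abs H$ is prime to $p$, we have $w_1(1)=0$. Assume from now on that $\chi\ne1$.

The function $T=\omega+\omega^q+\dots+\omega^{q^n}$ on $V^\times$ reduces to the trace modulo $p$. Thus $T^{q-1}\equiv1-h\pmod p$, and raising this to the power $q^n$ gives
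\[
1-h\equiv T^M=\sum_{a_0+\dots+a_n=M}\binom{M}{a_0,\dots,a_n}\omega^{a_0+a_1q+\dots+a_nq^n}\pmod{q^n},
\]
where $M=(q-1)q^n$. Consider a term whose character is $\chi$, and let $\sigma$ denote the sum of the base $p$ digits. The digits of $a_0,a_1q,\dots,a_nq^n$, with positions read modulo $m$, together form an expansion $X$ of $\chi$ of size $\sum_l\sigma(a_l)$. Also $\sigma(M)=t(p-1)$. Legendre's formula $\nu(a!)=(a-\sigma(a))/(p-1)$, equation~\eqref{eq:size} and Lemma~\ref{lem:type}(1) now show that the coefficient of this term has valuation
\[
\frac{\abs X-\sigma(M)}{p-1}=\sum_i(s_i(X)-1)\ge\sum_i(s_i(\chi)-1).
\]
The last sum is less than $\nu(q^n)$. Comparing coefficients in the basis of characters of $V^\times$, we obtain
\begin{equation}
\label{eq:lower}
\nu(\hat h(\chi))\ge\sum_i(s_i(\chi)-1).
\end{equation}

By Lemma~\ref{lem:type}(2), the bounds~\eqref{eq:lower} for $\chi$ and $\chi^{-1}$ add up to $t(n-1)$. On the other hand, two distinct hyperplanes share $\abs H-q^{n-1}$ points, so
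\[
\abs S^2\,\hat h(\chi)\hat h(\chi^{-1})=\sum_{z\in S}\abs{H\cap zH}\,\chi(z)=q^{n-1}.
\]
Hence equality holds in~\eqref{eq:lower}.
\end{proof}

\begin{lemma}
\label{lem:flat}
For $1\le c\le n$ and every character $\chi$ of $S$, we have $w_c(\chi)=\sum_i(s_i(\chi)-c)^+$.
\end{lemma}

\begin{proof}
Let $\Lambda_c\subseteq R^S$ be the span of the $h_U$ with $U$ of codimension $c$. Each such $h_U$ is a pointwise product of $c$ characteristic functions of hyperplanes. Conversely, any product of $c$ such functions is $h_W$ for a subspace $W$ of codimension at most $c$. Sum the $h_U$ over all $U\subseteq W$ of codimension $c$ in $V$. The result is $h_W$ times the number of these $U$ through a point of $W$. This number is a Gaussian binomial coefficient, congruent to $1$ modulo $q$, so $h_W\in\Lambda_c$.

Thus $\Lambda_c$ is spanned by the products of $c$ elements of $\Lambda_1$. Applying Lemma~\ref{lem:char}(1) to both modules gives
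\begin{equation}
\label{eq:min}
w_c(\chi)=\min_{\theta_1\cdots\theta_c=\chi}\bigl(w_1(\theta_1)+\dots+w_1(\theta_c)\bigr).
\end{equation}
For any factorization $\chi=\theta_1\cdots\theta_c$, Lemmas~\ref{lem:hyp} and~\ref{lem:type}(1) yield
\[
\sum_aw_1(\theta_a)=\sum_i\sum_a(s_i(\theta_a)-1)^+
\ge\sum_i\Bigl(\sum_as_i(\theta_a)-c\Bigr)^+
\ge\sum_i(s_i(\chi)-c)^+.
\]

We must find a factorization that attains this bound. For $\chi=1$ take every $\theta_a=1$. For $\chi\ne1$, start with $X=X_\chi$ and repeat the following step while the smallest entry $s_i$ of $\vec s(X)$ is less than $c$. Since
\[
\lambda_i(X)=ps_{i+1}-s_i\ge(p-1)s_i>0,
\]
some $j\in X$ is congruent to $i$ modulo $t$. Replace it by $p$ copies of $j-1$. This undoes a carry, so $X$ remains an expansion of $\chi$, the entry $s_i$ rises by one, and the other entries are unchanged.

The process ends with $s_i(X)=\max\{s_i(\chi),c\}$ for all $i$. By Lemma~\ref{lem:split}, $X$ is a disjoint union of nonempty expansions $X_1,\dots,X_c$. Their characters $\theta_1,\dots,\theta_c$ have product $\chi$. As $s_i(X_a)\ge\max\{s_i(\theta_a),1\}$, we conclude that
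\[
\sum_aw_1(\theta_a)\le\sum_a\sum_i(s_i(X_a)-1)=\sum_i(s_i(X)-c)=\sum_i(s_i(\chi)-c)^+.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The matrices $F=A_{r,1}$ and $G=A_{r',1}$ are invariant, and $FG^\top=A_{r,1}A_{1,r'}$. The rows of $F$ are the functions $1-h_U$ with $U\in\LL_r$. Each has sum $q^r+\dots+q^n$, so $w_F(1)=tr$. Likewise $w_G(1)=tr'$. For $\chi\ne1$ the constant function does not affect the coefficient of $\chi$, so Lemmas~\ref{lem:flat} and~\ref{lem:type}(2) give
\[
w_F(\chi)+w_G(\chi^{-1})=w_{n+1-r}(\chi)+w_{n+1-r'}(\chi^{-1})=\gamma(\vec s(\chi)).
\]
Now apply Lemma~\ref{lem:char}(2), and count the characters of each type by Lemma~\ref{lem:type}(3).
\end{proof}

\begin{remark}
By Lemmas~\ref{lem:char}(1), \ref{lem:type} and~\ref{lem:flat}, the $p$-adic elementary divisors of the inclusion matrix of points in $r$-dimensional subspaces are one copy of $1$ and, for each $\vec s\in[n]^t$, $d(\vec s)$ copies of $p^{\sum_i(r-s_i)^+}$. So the argument also reproves \cite[Theorem~3.3]{CSX}.
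\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
When $n=3$ and $r=r'=2$, we have $\gamma(\vec s)=\sum_j\abs{s_j-2}$, the number of entries of $\vec s$ other than $2$. Thus $\gamma(\vec s)=t-i$ exactly when $\vec s\in\HH(i)$. By~\eqref{eq:link} and Theorem~\ref{thm:C},
\[
e_{2t+i}(A)=e_{t-i}(A_{2,1}A_{1,2})=\sum_{\vec s\in\HH(i)}d(\vec s)\qquad(0\le i\le t).\qedhere
\]
\end{proof}

Finally, as in~\cite{BDS}, Theorem~\ref{thm:C} determines the elementary divisors below $q$ of every $A_{r,r'}$.

\begin{corollary}
For $0\le i<t$, the multiplicity $e_i(A_{r,r'})$ is the sum of $d(\vec s)$ over all $\vec s\in[n]^t$ with $\gamma(\vec s)=i$.
\end{corollary}

\begin{proof}
The $(U,W)$ entry of $A_{r,1}A_{1,r'}$ counts the points outside $U\cup W$. The number of points in a nonzero subspace is $1$ modulo $q$. By inclusion and exclusion, this entry is congruent to $-1$ if $U\cap W=\{0\}$, and to $0$ otherwise. So $A_{r,1}A_{1,r'}$ and $-A_{r,r'}$ coincide over $\Z/q\Z$, and their Smith normal form over that ring determines $e_i$ for $i<t$.
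\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
E.~F. Assmus, Jr. and J.~D. Key, \emph{Designs and their codes}, Cambridge Tracts in Mathematics, vol.~103, Cambridge University Press, 1992.

\bibitem{BS}
M.~Bardoe and P.~Sin, \emph{The permutation modules for $\GL(n+1,\Fq)$ acting on $\mathbb{P}^n(\Fq)$ and $\mathbb{F}_q^{n+1}$}, J. London Math. Soc. (2) \textbf{61} (2000), 58--80.

\bibitem{BDS}
A.~E. Brouwer, J.~E. Ducey, and P.~Sin, \emph{The elementary divisors of the incidence matrix of skew lines in $\PG(3,q)$}, Proc. Amer. Math. Soc. \textbf{140} (2012), 2561--2573; arXiv:1103.0062.

\bibitem{CSX}
D.~B. Chandler, P.~Sin, and Q.~Xiang, \emph{The invariant factors of the incidence matrices of points and subspaces in $\PG(n,q)$ and $\operatorname{AG}(n,q)$}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4935--4957.

\bibitem{DS2010}
J.~E. Ducey and P.~Sin, \emph{The elementary divisors of the incidence matrices of skew lines in $\PG(3,p)$}, arXiv:1001.2551.

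\bibitem{DS2017}
J.~E. Ducey and P.~Sin, \emph{The Smith group and the critical group of the Grassmann graph of lines in finite projective space and of its complement}, arXiv:1706.01294.

\bibitem{EHKX}
R.~Evans, H.~D.~L. Hollmann, C.~Krattenthaler, and Q.~Xiang, \emph{Gauss sums, Jacobi sums, and $p$-ranks of cyclic difference sets}, J. Combin. Theory Ser. A \textbf{87} (1999), 74--119.

\bibitem{hamada}
N.~Hamada, \emph{The rank of the incidence matrix of points and $d$-flats in finite geometries}, J. Sci. Hiroshima Univ. Ser. A-I Math. \textbf{32} (1968), 381--396.

\bibitem{MM}
F.~J. MacWilliams and H.~B. Mann, \emph{On the $p$-rank of the design matrix of a difference set}, Information and Control \textbf{12} (1968), 474--488.

\bibitem{sheats}
J.~T. Sheats, \emph{The Riemann hypothesis for the Goss zeta function for $\Fq[T]$}, J. Number Theory \textbf{71} (1998), 121--157; arXiv:math/9801158.

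\bibitem{sin2004}
P.~Sin, \emph{The $p$-rank of the incidence matrix of intersecting linear subspaces}, Des. Codes Cryptogr. \textbf{31} (2004), 213--220.

\bibitem{survey}
P.~Sin, \emph{Smith normal forms of incidence matrices}, Sci. China Math. \textbf{56} (2013), 1359--1371; arXiv:1401.8210.

\bibitem{wan}
D.~Wan, \emph{A Chevalley--Warning approach to $p$-adic estimates of character sums}, Proc. Amer. Math. Soc. \textbf{123} (1995), 45--54.

\end{thebibliography}

\end{document}
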